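# A short proof of Beeker's description of the compatibility JSJ tree of graphs of free abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vGBS group is the fundamental group of a finite graph of finitely generated free abelian groups. Beeker described the abelian compatibility JSJ tree of such a group. We give a short proof of his description, which also shows that one step of his construction, the expansion of inert edges, never takes place. We deduce that the tree cannot be computed.

## 1. Introduction

JSJ decompositions were brought from 3-manifolds to groups by Kropholler, Sela, Rips–Sela, Dunwoody–Sageev and Fujiwara–Papasoglu; see [GL2] for an account. They need not be unique, even for graphs of infinite cyclic groups [Fo]. To obtain a canonical object, Guirardel and Levitt introduced the compatibility JSJ tree. Beeker [Be2] determined it for vGBS groups, and in particular for $GBS_n$ groups, where all vertex and edge groups are $\mathbb Z^n$.

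Fix a class of allowed edge groups. A $G$-tree *refines* the trees obtained from it by collapsing orbits of edges, and *dominates* those to which it maps equivariantly. Two trees are *compatible* if they have a common refinement. A subgroup is *universally elliptic* if it fixes a point in every tree, and a tree is universally elliptic if its edge groups are. A *JSJ tree* is a universally elliptic tree dominating all other such trees. A *compatibility JSJ tree* is defined in the same way among *universally compatible* trees, those compatible with every tree.

Let $T$ be a reduced abelian JSJ tree. Write $\mathcal E_0$ for the set of its edges which, up to orientation, are potentially strictly ascending, non-ascending slippery, or toric 2-slippery. Let $\mathcal E$ consist of $\mathcal E_0$ and the vanishing edges. Let $T_{comp}$ be obtained from $T$ by blowing up the dead ends and collapsing $\mathcal E$. These terms are Beeker's, and are recalled in Sections 2 and 4. We prove Theorems 1.2, 1.3 and 1.4 of [Be2].

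**Theorem 1.1.** *Let $G$ be a $GBS_n$ group which is not a strictly ascending HNN extension of a free abelian group. Then $T_{comp}$ is a compatibility JSJ tree over $\mathbb Z^n$ groups (free abelian groups of rank at most $n$).*

Beeker also excludes ascending HNN extensions where he proves this result [Be2, end of §3]. Some exclusion is necessary: $BS(1,2)$ has a single cyclic splitting, while its $T_{comp}$ is a point.

**Theorem 1.2.** *Let $G$ be a vGBS group. Let $T_{ab}$ be obtained from $T$ by expanding the inert edges and blowing up the dead ends, and then collapsing $\mathcal E_0$ and the axes of potentially bi-elliptic elements. Then $T_{ab}$ is an abelian compatibility JSJ tree. Moreover, $T$ has no inert edge.*

**Theorem 1.3.** *No algorithm decides, given a finite graph of finitely generated free abelian groups, whether the abelian compatibility JSJ tree of its fundamental group is a point. In particular, no algorithm constructs this tree.*

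The last assertion of Theorem 1.2 is not in [Be2].

Most of the work in [Be2] concerns maximality. It is proved there by reordering sequences of deformation moves, followed by a long case analysis. Three observations replace this.

- We follow an edge only until the first moment when a move could alter its one-edge splitting. No sequence needs reordering.
- A universally compatible splitting not visible in $T$ comes from pulling a single edge off a vertex. If that edge is in $\mathcal E$, one slide along it determines the structure of the vertex (Proposition 3.7).
- A folding argument restricts the edges which are lost when all abelian edge groups are allowed (Lemma 4.1). It removes both types of inert edges from the discussion.

Several ingredients are adapted from [Be2]. These are the four-element test for incompatibility (a form of crossing in the sense of [SS]), special cases of Lemmas 3.4 and 3.6(2), the last step of Proposition 3.3, and the outline of Proposition 4.4. We prove all of them, and use no result of [Be2].

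## 2. Preliminaries

Throughout, $G$ is a vGBS group. Unless stated otherwise, trees are minimal simplicial $G$-trees without inversions and with abelian edge groups.

Edges are oriented. The opposite of $e$ is $\bar e$, its orbit is $\mathfrak e$, and $\pm\mathfrak e=\mathfrak e\cup\bar{\mathfrak e}$. An edge is *at* $v$ if it starts at $v$. The *valence* of $v$ is the number of orbits of edges at $v$. A *loop* is an edge whose endpoints lie in one orbit. We write $R_e$ for the one-edge tree obtained from $R$ by collapsing all edges outside $\pm\mathfrak e$, and call $e$ *separating* if $R_e$ is an amalgam.

An edge $e$ is *collapsible* if it is not a loop and has the same stabilizer as one of its endpoints. Equivalently, collapsing $\pm\mathfrak e$ creates no new elliptic subgroup. In this case the components of $\pm\mathfrak e$ are bounded; otherwise each contains the axis of a hyperbolic element. A tree with no collapsible edge is *reduced*.

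If two trees are compatible, the edge groups of each are elliptic in the other. A subgroup which is elliptic in every $R_e$ is elliptic in $R$. We also use the following published results.

**(F1)** [GL2, §2] If the edge groups of $R$ are elliptic in $S$, then $R$ has a refinement dominating $S$ in which every edge group fixes an edge of $R$ or $S$. In particular, every universally elliptic tree is a collapse of a JSJ tree.

**(F2)** [GL2, Appendix A] Let $R$ and $S$ be irreducible, that is, without a fixed point, fixed end or invariant line. If $S$ is compatible with every $R_e$, then it is compatible with $R$. The same conclusion holds if $S$ is compatible with a sequence of irreducible trees whose length functions converge pointwise to that of $R$.

**(F3)** [CM] An irreducible tree is determined by its length function, up to a unique equivariant isometry.

**(F4)** [Be1, Theorem 1.1 and Lemma 6.1] JSJ trees of $G$ exist, and their vertex groups are polycyclic.

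In [Be1] edge groups are finitely generated. This gives the same JSJ trees: as $G$ is finitely presented, every tree is dominated by one with finitely generated abelian edge groups [GL2, §2].

Suppose that $R$ and $S$ are irreducible and compatible, and that $S$ is a one-edge tree which is not a collapse of $R$. They then have a common refinement $R\vee S$ with just one more orbit of unoriented edges than $R$. Its length function is $\ell_R+\ell_S$, so it is canonical by (F3).

**Lemma 2.1.** *Let $W$ be a vertex group of a JSJ tree. Any two universally elliptic subgroups of $W$ generate a universally elliptic abelian group. If $H\subsetneq W$ is universally elliptic, some element of $W\setminus H$ centralizes $H$.*

*Proof.* Two commuting elliptic subgroups generate an elliptic subgroup, so the lemma is clear if $W$ is abelian. Otherwise it suffices to find an abelian subgroup $N\subset W$ which is not universally elliptic and contains every universally elliptic subgroup of $W$.

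Whenever $W$ acts without fixed point on a line in a $G$-tree, the kernel $N$ is abelian. It is not universally elliptic, for otherwise refining the JSJ tree by this line would contradict its maximality. If the action is by translations, $N$ is as required.

Being polycyclic and non-abelian, $W$ acts without fixed point on a line in the Bass–Serre tree of the defining graph of groups. If this action is dihedral, $W$ is generated by two abelian groups containing $N$, so $N$ is central. Some element of $N$ is hyperbolic in some tree, and $W$ acts on its axis by translations. ∎

**Expansions and slides.** Let $\mathcal F$ be a set of edges at $w$, in distinct orbits, whose stabilizers lie in a subgroup $H\subset G_w$. The *expansion* $(H,\mathcal F)$ equivariantly joins a new vertex $x$ to $w$ by a new edge, both with stabilizer $H$, and makes the edges of $H\cdot\mathcal F$ start at $x$.

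Suppose that $g$ is at $v$, and that $G_g$ fixes a path from $v$ to $v'$ with no edge in $\pm\mathfrak g$. To *slide* $g$ along this path is to move its initial vertex equivariantly to $v'$.

**Whitehead moves.** An edge $e$ from $x$ to $y$ in a reduced tree is *toric* if $G_x=G_e=G_y$, *strictly ascending* if $G_x=G_e\ne G_y$, and *non-ascending* if $G_x\ne G_e\ne G_y$. It is *pre-ascending* if some translate $te$ ends at $x$ and $G_{te}\subsetneq G_e$. Strictly ascending edges are pre-ascending. The *moves* are the following operations and their inverses.

1. A slide along a single edge.
2. An *induction* on a strictly ascending loop $e$. One performs an expansion with set $\{\bar e\}$ and collapses $\pm\mathfrak e$. The new loop is strictly ascending and takes over the name $e$.
3. An *$\mathcal A^{-1}$-move*. Let $g,e$ be edges at a vertex $v$ of valence three, where $\bar g$ is strictly ascending, $e$ is not a loop, and $G_g\subset G_e$. We call such an $e$ a *stem*. An inverse induction shrinks $G_v$ to $G_e$, and then $\pm\mathfrak e$ is collapsed. We say that $v$ and $e$ *vanish*. The loop remains pre-ascending.

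In the last move [Be2] allows further edges at $v$ with stabilizers in $G_e$. This makes no difference, since they can first be slid along $e$.

A move is *admissible* if its result is reduced. By Clay and Forester [CF, Theorem 1.1], any two reduced trees with the same elliptic subgroups are joined by admissible moves. This applies to reduced JSJ trees.

**Edge properties.** Orbits which do not vanish are followed through moves in the evident way. An edge $e$ is

- *vanishing* if some sequence of admissible moves makes it vanish;
- *potentially strictly ascending* (p.s.a.) if some such sequence makes it pre-ascending;
- *slippery* if, after some such sequence, an edge can slide admissibly along it;
- *2-slippery* if, after some such sequence, edges from two distinct orbits can do so.

**Dead ends.** An edge $f$ at $v$ is a *wall* if:

- **(W1)** $G_f\neq G_v$, and $\langle G_f,G_h\rangle=G_v$ for every edge $h\notin\mathfrak f$ at $v$;
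- **(W2)** for some edge $k\notin\mathfrak f$ at $v$ with $G_k\ne G_v$, all these groups $G_h$ are conjugate in $G_v$ into $G_k$;
- **(W3)** $f$ is slippery, or one of $f,\bar f$ is p.s.a.

A *dead end* is a non-vanishing vertex which has a wall in every reduced JSJ tree. Its *blow-up* is the expansion $(G_v,\{f\})$. A dead end is *isolated*, by which we mean that $G_v$ fixes no edge.

The next lemma is an instance of the invariance of peripheral structures [GL1, §4].

**Lemma 2.2.** *Let $T,T'$ be reduced JSJ trees and let $v\in T$ be isolated. Then $G_v$ is the stabilizer of an isolated vertex $v'\in T'$. Every edge group at $v'$ is contained in one at $v$, and conversely.*

*Proof.* An equivariant map $T'\to T$ does not identify the endpoints of any edge, since such an edge would be collapsible. It sends a vertex $v'$ fixed by $G_v$ to $v$. So $G_{v'}=G_v$, and each edge group at $v'$ fixes an edge at $v$. Hence $v'$ is isolated, and the converse follows by symmetry. ∎

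An isolated vertex carries no strictly ascending loop. It therefore keeps its stabilizer under all admissible moves, and never vanishes.

**Solvable groups.** We dispose of these now.

**Lemma 2.3.** *If $G$ is solvable, then $T$ has no dead end, and one of the following holds.*

1. *$T$ is a point or a line, $\mathcal E$ is empty, and $T$ is an abelian compatibility JSJ tree.*
2. *$T/G$ is a single strictly ascending loop, and the abelian compatibility JSJ tree is a point.*

*Proof.* The tree $T$ is reduced and not irreducible, so it has one of the listed shapes. It dominates every universally compatible tree, which settles the case of a point.

If $T$ is a line, it admits no move, so it has no wall and $\mathcal E$ is empty. Its edge group is normal and universally elliptic, and so acts trivially on every tree. The quotient is $\mathbb Z$ or $D_\infty$, so $T$ is the only non-trivial tree up to subdivision.

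In the last case no vertex is isolated. The kernel $N$ of the natural map $G\to\mathbb Z$ is abelian, and is the edge group of an action on a line $L$. On any one-edge tree compatible with $L$, the normal subgroup $N$ is elliptic and so acts trivially. Such a tree is therefore $L$. But $L$ is not compatible with $T$, since $N$ is not elliptic in $T$. ∎

This proves Theorem 1.2 for solvable groups. Indeed, an inert edge lies outside $\mathcal E$ and on the axis of a potentially bi-elliptic element, and a universally compatible tree contains no such axis. It also proves Theorem 1.1 for solvable groups. There we are in case 1, so $G$ is polycyclic of Hirsch length at most $n+1$, and all its trees are over $\mathbb Z^n$ groups.

**From now on $G$ is not solvable.** Since edge groups are abelian, every non-trivial tree is irreducible.

## 3. Compatibility JSJ tree of $GBS_n$ groups over $\mathbb Z^n$ subgroups

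Call a one-edge tree *firm* if it is universally elliptic and compatible with every universally elliptic tree. By (F1), it suffices to test compatibility with JSJ trees. An edge $e$ of $R$ is firm if $R_e$ is. We study firm trees for any vGBS group, and specialize to $GBS_n$ groups at the end of the section.

### 3.1. Construction

An edge $e$ of a reduced JSJ tree is *loose* if either

- one of $e,\bar e$ is pre-ascending; or
- some edge can slide along $e$ or $\bar e$, admissibly or not, and $e$ is not a toric loop at a vertex of valence three.

**Lemma 3.1.** *If $e$ is not loose in $T$, and an admissible move takes $T$ to $T'$, then $e$ does not vanish and $T'_e=T_e$.*

*Proof.* The support of a move is, respectively, the edge along which one slides, the loop, or the loop together with the stem. Collapsing the support gives the same tree before and after the move. The edges of the support are loose, except for a slide along a toric loop at a vertex of valence three. In that case $T'$ is isomorphic to $T$, by shifting each line of translates of the loop one step. ∎

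**Lemma 3.2.** *An edge $e$ of $T$ is in $\mathcal E$ if and only if some sequence of admissible moves, possibly empty, makes it loose. If $e\in\mathcal E\setminus\mathcal E_0$, then $e$ is a stem in a reduced JSJ tree $T'$ with $T'_e=T_e$.*

*Proof.* Slides along toric edges are always admissible. Suppose that $e$ is toric and not loose. Its vertex has valence three, as the tree is not a line. The third edge is not a loop, so it has a smaller stabilizer. Hence $G_e$ is a maximal elliptic subgroup, and

$(*)$ $e$ is toric in every reduced JSJ tree in which it has the same stabilizer.

Assume that $e$ never becomes loose. Then it is not vanishing or 2-slippery, and neither $e$ nor $\bar e$ is p.s.a. If it is slippery, it is toric when the slide occurs, hence toric in $T$ by Lemma 3.1 and $(*)$. So $e\notin\mathcal E$.

Conversely, let $T'$ be the first tree of a sequence in which $e$ is loose, so that $T'_e=T_e$. Assuming $e\notin\mathcal E_0$, we show that $e$ is a stem in $T'$, and so is vanishing.

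Neither $e$ nor $\bar e$ is p.s.a., so $e$ is toric or non-ascending in each of $T,T'$. If it were toric in $T'$, it would be 2-slippery and lie in $\mathcal E_0$. So it is non-ascending in $T'$, and by $(*)$ also in $T$. Hence it is not slippery.

Orient $e$ so that an edge $g$ at its initial vertex $v$ can slide along it in $T'$. This slide is not admissible, so it makes $g$ collapsible. This forces $\bar g$ to be strictly ascending and $e$ not to be a loop.

Suppose that there is a fourth orbit $\mathfrak h$ at $v$. Slide it along $\bar g$, and do the same with $\bar{\mathfrak h}$ if $h$ is a loop. These admissible moves produce a non-ascending edge at $v$ with stabilizer in $G_g\subset G_e$. It slides admissibly along $e$, a contradiction. So $e$ is a stem. ∎

### 3.2. Universal compatibility

**Proposition 3.3.** *If $e\notin\mathcal E$, then $T_e$ is a collapse of every JSJ tree. Every edge of $T_{comp}$ is firm.*

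*Proof.* By Lemmas 3.1 and 3.2 and the theorem of Clay and Forester, $T_e$ is a collapse of every reduced JSJ tree, hence of every JSJ tree. In particular it is firm.

Now let $v$ be a dead end, with $f,k$ as in the definition. Put $V=G_v$, $A=G_f$ and $B=G_k$. By Lemma 2.1, $V=\langle A,B\rangle$ is abelian and universally elliptic. By Lemma 2.2, the maximal edge groups at $v$ are $A$ and $B$ in every reduced JSJ tree. In each such tree, (W1) and (W2) show that every edge group at $v$ lies in exactly one of $A,B$. The blow-up separates the edges at $v$ into these two types.

Edges at $v$ with nested stabilizers have the same type. This applies to a sliding edge and the edge along which it slides, and to a stem and the two ends of the loop which replaces it. So every move can be performed in the blown-up tree without affecting the new edge. The one-edge tree $S$ defined by the blow-up is therefore the same for all reduced JSJ trees.

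Let $J$ be any JSJ tree. Collapse it to a reduced one, in which $v$ has a wall $f$, and let $Y\subset J$ be the preimage of $v$. Among the vertices of $Y$ fixed by $V$, let $p$ be nearest to $f$. Let $d$ be the first edge of the path from $p$ ending with $f$. Then $V$ does not fix $d$.

For $h\notin\mathfrak f$ at $v$, the path from $p$ to $h$ cannot begin with $d$, since $\langle G_f,G_h\rangle=V$ would then fix $d$. So the expansion $(V,\{d\})$ of $J$ at $p$ separates $V\cdot f$ from the other edges leaving $Y$. It refines both $J$ and $S$. ∎

### 3.3. Maximality

**Crossing.** An element of $G$ is *in front of* an edge $e$ of $R$ if its characteristic space (fixed set or axis) lies in the half-tree into which $e$ points. It is *behind* $e$ if it is in front of $\bar e$. Collapse maps send characteristic spaces onto characteristic spaces, so this can be read in $R_e$.

Some element is always in front of $e$. To see this, take $\gamma$ translating through $e$ in the positive direction, and a hyperbolic $\delta$ whose axis avoids the repelling end of $\gamma$. Then $\gamma^n\delta\gamma^{-n}$ works for large $n$.

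Edges $e$ of $R$ and $e'$ of $R'$ *cross* if all four positions with respect to $(e,e')$ are taken by elements of $G$: (behind, behind), (behind, front), (front, behind) and (front, front). Two edges of one tree never cross. Hence

*a firm edge crosses no edge of a universally elliptic tree.*

The latter tree need not be minimal, since an edge with elements on both sides lies in the minimal subtree.

Below, $R$ and $R'$ will have a common collapse in which $e$ and $e'$ become one vertex. An edge $h$ at that vertex has a position with respect to $(e,e')$, shared by all elements in front of $h$. So such edges can be used in place of elements.

**Lemma 3.4.** *Let $e$ be a firm edge from $x$ to $y$ in a universally elliptic tree $R$. Call the edges outside $\pm\mathfrak e$ side edges.*

**(a)** *Suppose that a side edge $g$ at $x$ can slide along a reduced path $ee'$, where $e'\in\pm\mathfrak e$ and $G_e,G_{e'}\ne G_y$. Then $G_x=G_e$ and $x$ has valence two. This applies, with $e'=a\bar e$, whenever some $a\in G_y\setminus G_e$ centralizes $G_g$.*

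**(b)** *If $G_x=G_e=G_y$, then one of $x,y$ has at most one orbit of side edges.*

**(c)** *If $e$ is followed in $R_e$ by a translate $te$, and one of $G_e,G_{te}$ contains the other, then they are equal.*

*Proof.* (a) Slide $g$ to the terminal vertex $z$ of $e'$, and compare $e$ before the slide with $e'$ after it. The edge $g$ has position (behind, front). A group is not a union of two proper subgroups, so there is an element of $G_y\setminus(G_e\cup G_{e'})$. It has position (front, behind).

If $G_x\ne G_e$, then also $G_z\neq G_{e'}$. Elements of $G_x\setminus G_e$ and $G_z\setminus G_{e'}$ supply the other two positions, a contradiction. So $G_x=G_e$. As $G_{e'}\neq G_y$, it follows that $e'\notin\mathfrak e$, so $e'=a\bar e$ with $a\in G_y$.

Suppose that $x$ has valence at least three. Then some side edge $h$ is behind $e$ both before and after the slide. Indeed, either there is a side edge $h\notin\mathfrak g$ at $x$, or $x=ty$ for some $t$. In the latter case take $h=tg$, which moves between the neighbours $tx,tz\ne y$ of $x$. Now $h$ and $ah$ supply the other two positions, a contradiction.

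For the last sentence of (a), note that $G_g$ fixes $[x,ax]$.

(b) Otherwise choose side edges $g,g'$ at $x$ in distinct orbits, and likewise $h,h'$ at $y$. If $y=tx$, take $h=tg'$ and $h'=tg$. Slide $g$ along $e$ and $h$ along $\bar e$. Then $g,h$ change sides of $e$, while $g',h'$ do not. So $e$ before the slides crosses $e$ after them.

(c) Reversing $e$ if necessary, suppose that $G_e\subsetneq G_{te}$. Perform the expansion $(G_{te},\{\bar e,te\})$ on $R_e$. Since $G$ is not solvable, $R_e$ is not an ascending HNN extension, so the result is minimal. In it, $e$ is a loop at a vertex of valence three, and its endpoints have stabilizers $G_e\subsetneq G_{te}$. As $G_{te}$ is abelian, this contradicts (a). ∎

**Corollary 3.5.** *An edge of a reduced JSJ tree is firm if and only if it is not in $\mathcal E$.*

*Proof.* One direction is Proposition 3.3. Let $e$ be firm. By (c), neither $e$ nor $\bar e$ is pre-ascending. If $e$ is toric, its vertex has valence three by (b). If $e$ is non-ascending, nothing slides along it, by (a) and Lemma 2.1. So $e$ is not loose. By Lemma 3.1 it stays firm after any admissible move, so it never becomes loose. ∎

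**Collars.** Let $S$ be a firm tree which is not a collapse of any reduced JSJ tree. An edge $s$ of $S$ is a *collar* of an edge $f$ of $T$ if, in $T\vee S$, both start at a vertex $x$ of valence two with $G_x=G_s$. Then $T\vee S$ is the expansion $(G_s,\{f\})$ of $T$. Also $s$ is collapsible in $T_f\vee S$, so $T_f$ dominates $S$.

**Lemma 3.6.** *Let $S$ be as above, let $s$ be an edge of $S$, and let $T$ be any reduced JSJ tree.*

1. *One of $s,\bar s$ is a collar of an edge of $T$.*
2. *If $s$ is a collar of an edge $f$ at $w$, then $G_f\subsetneq G_s$, and $G_s\subset\langle G_f,G_h\rangle$ for every edge $h\notin\mathfrak f$ at $w$.*
3. *In that case, $s$ is a collar of $f$ in every reduced JSJ tree $T'$ with $T'_f=T_f$.*

*Proof.* (1) As $T$ dominates $S$, the edge $s$ is collapsible in $T\vee S$. Orient it from $x$ to $y$ with $G_x=G_s$. By minimality there is a side edge at $x$. If $G_y\ne G_s$, apply Lemmas 2.1 and 3.4(a). If $G_y=G_s$, there is also a side edge at $y$, and we apply Lemma 3.4(b).

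(2) If $G_f=G_s$, then $S=T_f$, which is excluded. Put $K=\langle G_f,G_h\rangle$. By Lemma 2.1, the expansion $(K,\{f,h\})$ of $T$ is universally elliptic. If $a\in G_s\setminus K$, the edges $f,h,af,ah$ show that its new edge crosses $s$.

(3) In $T_f\vee S$, the vertex $x$ still has valence two and stabilizer $G_s$. Let $Z$ be its preimage in $T'\vee S$. Collapsing the translates of $Z$ creates no new elliptic subgroup, and $s$ is collapsible in the resulting tree. So collapsing the same edges in $T'$ gives a JSJ tree. As $T'$ is reduced, $Z$ is a point. ∎

**Proposition 3.7.** *Let $S$ be firm. Either $S$ is a collapse of $T_{comp}$, or an edge of $S$ is a collar of a firm edge $f$ of some reduced JSJ tree $T'$. In the second case, $T'_f$ is a collapse of $T_{comp}$ and dominates $S$.*

*Proof.* By Proposition 3.3 and Corollary 3.5, a firm edge of any reduced JSJ tree defines a collapse of $T_{comp}$. This gives the last sentence. It also lets us assume that $S$ is not a collapse of any reduced JSJ tree, and that its edges are never collars of firm edges. We show that $S$ comes from blowing up a dead end.

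*Step 1: sliding an edge into the collar.* Let $s$ be a collar of $f$ in a reduced JSJ tree $T_1$. Since $f$ is not firm, Lemmas 3.1, 3.2 and 3.6(3) let us assume that $f$ is loose in $T_1$. Let $w$ be its initial vertex, put $H=G_s$, and let $s$ go from $x$ to $y$ in $T_1\vee S$.

By Lemma 3.6(2), no edge $h\notin\mathfrak f$ at $w$ has $G_h\subset G_f$. Thus nothing slides along $f$, and $f$ is not pre-ascending. If $\bar f$ were pre-ascending, there would be an edge $h=t\bar f$ at $w$ with $G_f\subset G_h$. Lemma 3.6(2) would then give
$$H\subset G_h=tG_ft^{-1}\subsetneq tHt^{-1}.$$
As $t\bar s$ is followed by $\bar s$ in $S$, this contradicts Lemma 3.4(c).

So $f$ is non-ascending, and some edge $g\notin\pm\mathfrak f$ slides along $\bar f$. Perform this slide in $T_1\vee S$. The resulting tree $R$ refines $S$, and it is minimal because $f$ is non-ascending. In $R$ there are two orbits of side edges at $x$. Hence $G_y=H$, by Lemmas 2.1 and 3.4(a). By Lemma 3.4(b) and minimality, $y$ has exactly one orbit $\mathfrak k$ of side edges in $R$.

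Therefore $G_w=H$, and in $T_1$ every edge at $w$ lies in $\mathfrak f$, $\mathfrak k$ or $\mathfrak g$. Take $k\in\mathfrak k$ at $w$.

- If $f$ is not a loop, only $\mathfrak f$ and $\mathfrak k$ occur. Then $k$ is not a loop either, so $G_k\ne H$.
- If $f$ is a loop, then $\mathfrak k=\bar{\mathfrak f}$. So $G_k\neq H$, and the edges of $\mathfrak g$ at $w$ have stabilizers in $G_k$.

In both cases $w$ is isolated. Its maximal edge groups are $A=G_f$ and $B=G_k$, which generate the abelian group $H$ by Lemma 3.6(2).

*Step 2: $s$ is not separating.* An edge and its collar are either both separating or both non-separating. So if $s$ is separating, $f$ is not a loop, and $\bar s$ is a collar of $k$ in $T_1$. Step 1, applied to $\bar s$ and $k$, gives a second refinement $R'$ of $S$. In it, the terminal vertex of $s$ has stabilizer $H$ and two orbits of side edges.

The endpoints of $s$ lie in distinct orbits of $S$. So we may refine the initial one as in $R$ and the terminal one as in $R'$. The result contradicts Lemma 3.4(b).

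*Step 3: $w$ is a dead end.* Let $T'$ be any reduced JSJ tree. One of $s,\bar s$ is a collar of an edge $f'$ of $T'$, at a vertex $w'$ fixed by $H$. By Lemma 2.2, $w'$ is the isolated vertex with stabilizer $H$, and its maximal edge groups are $A$ and $B$.

Lemma 3.6(2) gives (W1) for $f'$. Say $G_{f'}\subset A$. By (W1), no edge $h\notin\mathfrak f'$ at $w'$ has $G_h\subset A$. So all these edges have $G_h\subset B$, and one has $G_h=B$. This is (W2). Finally, $f'$ is neither firm nor separating. Stems are separating, so Lemma 3.2 puts $f'$ in the set $\mathcal E_0$ of $T'$. This gives (W3).

Thus $w$ is a dead end. Taking $T'=T$, its blow-up is $T\vee S$. ∎

*Proof of Theorem 1.1.* By Proposition 3.3 and (F2), $T_{comp}$ is universally elliptic and compatible with every universally elliptic tree. If $R$ is another such tree, every $R_e$ is firm, so $T_{comp}$ dominates $R$ by Proposition 3.7.

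It remains to see that the universally elliptic trees are exactly the trees over $\mathbb Z^n$ groups. We use the commensuration argument of [Fo]. Let $C\cong\mathbb Z^n$ be a vertex group of the defining graph of groups. It is commensurated by $G$. If it were not elliptic in a tree $R$, its axis would be $G$-invariant, contrary to irreducibility. So $C$ fixes a vertex $p$ of $R$.

The segments $[p,\gamma p]$ cover $R$, so each edge group contains a finite index subgroup of $C$. An edge group which is free abelian of rank at most $n$ is therefore commensurable with $C$, hence universally elliptic. Conversely, a universally elliptic group is elliptic in the defining tree, so it embeds in $\mathbb Z^n$. ∎

## 4. The case of vGBS groups

### 4.1. Definitions and construction tools

An element is *potentially bi-elliptic* if it fixes an edge of some tree. One may take a one-edge tree, which is reduced. An edge $e$ of $R$ is *bearing* if it lies on the axis of such an element. This depends only on $R_e$. A universally compatible tree has no bearing edge.

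We need only part of the definition of an *inert* edge. In both types considered in [Be2, §4.1], an inert edge $f$ has these properties:

- it is bearing, but neither vanishing nor slippery, and neither $f$ nor $\bar f$ is p.s.a.;
- in every reduced JSJ tree, if $f$ and $h\notin\mathfrak f$ are at the same vertex $v$ and $G_f\subset G_h$, then $G_h=G_v$.

**Folds.** We use the folds of Stallings [St] and Bestvina–Feighn [BF]. Let $R$ be a non-trivial tree. By (F1), a refinement of $T$ maps to $R$. After subdividing and collapsing, we get a map $R_0\to R$ sending edges to edges. The edge groups of $R_0$ are elliptic in $T$, and so are finitely generated by (F4).

If two edges at a vertex $z$ of $R_i$ have the same image in $R$, identify them equivariantly. This gives a tree $R_{i+1}$, perhaps not minimal, which still maps to $R$. Its edge groups are finitely generated and abelian. Since $R$ has no inversions, all the edges identified with the given two are at $z$. Hence:

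**(i)** if $g'\subset R_{i+1}$ is the image of an edge $g\subset R_i$, then $G_{g'}$ contains $G_g$ and fixes an endpoint of $g$.

If a finite subtree does not embed in $R$, a fold reduces its number of edges. Exhausting $R_0$ by finite subtrees, we can choose the sequence, possibly stationary, so that:

**(ii)** for each finite subtree of $R_0$, its image in $R_i$ embeds in $R$ for all large $i$.

Let $M_i$ be the minimal subtree of $R_i$. By (ii) and the formula $\ell(\gamma)=\max\{0,\,d(p,\gamma^2p)-d(p,\gamma p)\}$, the length functions of the $M_i$ converge to that of $R$.

**Lemma 4.1.** *If an edge $s$ of a firm tree $S$ is bearing, it is followed in $S$ by a translate with the same stabilizer.*

*Proof.* Let $\tau$ be hyperbolic in $S$ and fix an edge $r$ of a one-edge tree $R$. Fold as above. The edge groups of $R_0$ are elliptic in $S$, since $T$ dominates $S$. Each of the finitely many orbits of unoriented edges of $R_0$ contains an edge above $r$, and this edge is eventually identified with its $\tau$-translate. So for large $i$, no edge group of $R_i$ is elliptic in $S$.

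Let $M_{i+1}$ be the first term with an edge whose stabilizer is not elliptic in $S$. That edge is the image of an edge $g$ of $M_i$. By (i), some $\gamma$ which is hyperbolic in $S$ centralizes $G_g$ and fixes an endpoint of $g$, say the initial one.

The group $G_g$ is elliptic in $S$, so it fixes the axis of $\gamma$, and is therefore universally elliptic. Hence $U=(M_i)_g$ is compatible with $S$. Also $U\ne S$, since $\gamma$ is elliptic in $U$.

Let $x$ be the initial vertex of $g$ in $U\vee S$. The points $\gamma^nx$ are fixed by $G_g$, and form an unbounded subset of one component of $\pm\mathfrak s$. So $s$ is not collapsible, and $g$ can slide along two consecutive edges of $\pm\mathfrak s$. By Lemma 3.4(a), $G_s$ is the stabilizer of an endpoint of $s$. Thus $s$ is a loop, followed by a translate whose stabilizer contains $G_s$ or is contained in it. Now apply Lemma 3.4(c). ∎

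### 4.2. Compatibility JSJ tree over abelian groups

**Corollary 4.2.** *A firm bearing edge of a reduced JSJ tree has no collar. No edge is inert.*

*Proof.* Let $f$ be firm and bearing in $T$. Every inert edge is of this kind. If $f$ is toric, it has no collar by Lemma 3.6(2), and it is slippery, hence not inert. Otherwise $f$ is non-ascending, since it is not loose.

By Lemma 4.1, there is a translate $tf$ with $G_{tf}=G_f$ whose terminal vertex is joined to the initial vertex $v$ of $f$ by a path outside $\pm\mathfrak f$. This path is fixed by $G_f$. Slide $h=t\bar f$ along it, one edge $k$ at a time. At each step $G_k\ne G_f$, for otherwise the firm edge $f$ would be loose. So the slides are admissible, and $f$ stays non-ascending.

We reach a reduced JSJ tree $T'$ with $T'_f=T_f$, in which $h\notin\mathfrak f$ is at $v$ and $G_h=G_f\ne G_v$. So $f$ is not inert. By Lemma 3.6(2) and (3), it has no collar. ∎

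**Lemma 4.3.** *The tree $T_{ab}$ is obtained from $T_{comp}$ by collapsing its bearing edges.*

*Proof.* There are no inert edges, so we need only show that the edges of $\mathcal E\setminus\mathcal E_0$ are bearing. By Lemma 3.2, it suffices to treat a stem $e$ of a reduced JSJ tree $T'$. Let $e$ go from $v$ to $y$, and let $g$ be the loop at $v$ with $G_g\subset G_e$.

By Lemma 2.1, there are $a\in G_v\setminus G_e$ and $b\in G_y\setminus G_e$ centralizing $G_e$. The axis of $ab$ contains $e$. The expansion $(\langle G_g,ab\rangle,\{g\})$ of $T'_g$ has abelian edge groups, and it is minimal because its quotient graph is a circle. In it, $ab$ fixes an edge. ∎

By Lemma 4.1, edges created by blow-ups are never bearing, since their stabilizers fix no other edge.

### 4.3. Universal compatibility

**Proposition 4.4.** *The tree $T_{ab}$ is universally compatible.*

*Proof.* By (F2), it suffices to show that a one-edge collapse $S$ of $T_{ab}$ is compatible with any non-trivial tree $R$. Applying (F2) to the trees $M_i$, we may assume that $R$ has finitely generated edge groups. These are elliptic in $S$, since $S$ has no bearing edge. By (F1) we may refine $R$ and assume that it dominates $S$.

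Let $R'$ be obtained from $R$ by collapsing the edges whose stabilizers are not universally elliptic. An equivariant map $R\to S$ identifies the endpoints of each such edge, so $R'$ still dominates $S$. As $S$ is firm, it is compatible with $R'$. If $S$ is a collapse of $R'$, we are done, so assume that it is not.

Suppose first that $S=T_e$ with $e\notin\mathcal E$. Let $J$ be a JSJ tree refining $R'$ with as few orbits of edges as possible. By Proposition 3.3, $S=J_d$ for some edge $d$. This edge is collapsed in $R'$, so by the choice of $J$ it is not collapsible. A component of $\pm\mathfrak d$ then contains the axis of an element. That element is elliptic in $R'$ and hyperbolic in $S$, a contradiction.

So $S$ comes from a dead end, with groups $V,A,B$ as in Proposition 3.3. Its edge $s$ is collapsible in $R'\vee S$. Orient it from $x$ to $y$ with $G_x=G_s=V$. Let $Y\subset R$ be the preimage of the vertex of $R'$ to which $s$ collapses. The stabilizer of $Y$ is $G_y$, and $V$ fixes a vertex $p\in Y$.

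We claim that every side edge at $x$ starts at $p$ when viewed in $R$. Granting this, expand $R$ at $p$ with group $V$ and these edges. The result refines both $R$ and $S$.

Suppose that the claim fails for an edge $h$. Then $G_h$ fixes an edge $r$ of $Y$. The abelian group $G_r$ is not universally elliptic, so it contains an element $a\in G_y\setminus V$, which centralizes $G_h$. By Lemma 3.4(a), $x$ has valence two. So all side edges at $x$ have stabilizer $G_h$.

Let $P,Q$ be the stabilizers of the initial and terminal vertices of $s$ in $S$. In the blow-up of $T$, let $s$ go from $x_0$ to $y_0$. Name the groups so that the side edges at $x_0$ are those of type $A$. One of them has stabilizer $A$, and it is non-ascending in $T$ because the dead end is isolated. Lemma 2.1, applied at its terminal vertex, gives $b\in P\setminus V$ centralizing $A$.

In $R'\vee S$, the group $A$ fixes $[x,bx]$, which begins with a side edge. So $A\subset G_h$, and $a\in Q\setminus V$ centralizes $A$. In the blow-up of $T$, the group $A$ then fixes $[y_0,ay_0]$, which begins with a side edge at $y_0$. This gives $A\subset B$, a contradiction. ∎

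### 4.4. Maximality

*Proof of Theorem 1.2.* It remains to show that $T_{ab}$ dominates every universally compatible one-edge tree $S$. Such a tree is firm and has no bearing edge. Apply Proposition 3.7.

If $S$ is a collapse of $T_{comp}$, it is a collapse of $T_{ab}$ by Lemma 4.3. Otherwise an edge of $S$ is a collar of a firm edge $f$ of some $T'$. By Corollary 4.2, $f$ is not bearing. So $T'_f$ is a collapse of $T_{ab}$, and it dominates $S$. ∎

If only finitely generated abelian edge groups are allowed, the same proof applies outside case 2 of Lemma 2.3. That case must then be excluded, as in Theorem 1.1.

## 5. Algorithmic construction

As in [Be2], we start from a theorem of Bogopolski, Martino and Ventura [BMV, Proposition 7.5]. There is a subgroup $\Lambda=\langle\varphi_1,\dots,\varphi_m\rangle$ of $GL_4(\mathbb Z)$ for which no algorithm decides, given $u_1,u_2\in\mathbb Z^4$, whether $u_2\in\Lambda u_1$. We may assume $m\ge2$.

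Let the free group $F_m$ act on $\mathbb Z^5=\mathbb Z^4\oplus\mathbb Z$ through $\Lambda$, fixing the last coordinate. Put
$$G(u_1,u_2)=\big\langle\, \mathbb Z^5\rtimes F_m,\ y_1,\ y_2\ \big|\ y_1^2=(u_1,1),\ y_2^2=(u_2,1)\,\big\rangle .$$
Its graph of groups has a central vertex $\mathbb Z^5$ with $m$ toric loops, and two edges $l_1,l_2$ leading to the vertices $\langle y_1\rangle,\langle y_2\rangle$.

The examples in [Be2, §5] attach two loops instead, with stable letters $t_i$ centralizing elements $x_i$. Those groups split over $\langle x_i,t_i^2\rangle$, so the two loops are bearing and are always collapsed. This is why we use separating edges.

**Proposition 5.1.** *The abelian compatibility JSJ tree of $G(u_1,u_2)$ is a point if and only if $u_2\in\Lambda u_1$.*

*Proof.* The group $\mathbb Z^5$ is universally elliptic, since otherwise $\mathbb Z^5\rtimes F_m$ would preserve its axis and be solvable. So all vertex groups are universally elliptic, and the Bass–Serre tree $T$ is a reduced JSJ tree. It has no dead end, since the central vertex is not isolated and the other two have valence one. The toric loops are loose.

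Suppose that $u_2\in\Lambda u_1$. An $F_m$-translate of $l_2$ has the same stabilizer as $l_1$, and it slides along toric edges to the initial vertex of $l_1$. Both edges are then loose. So every edge is in $\mathcal E$, and $T_{ab}$ is a point.

Suppose that $u_2\notin\Lambda u_1$. At the central vertex, the edges in the orbit of $l_i$ have stabilizers generated by vectors in $\Lambda u_i\times\{1\}$. No such group for $l_1$ contains, or is contained in, one for $l_2$. So the only moves are slides along toric loops, and these preserve this description. Hence $l_1$ never becomes loose, and is firm. It is separating, so it is not bearing, by Lemma 4.1. It therefore survives in $T_{ab}$. ∎

Theorem 1.3 follows from Proposition 5.1 and the choice of $\Lambda$.

## References

[Be1] B. Beeker, *Abelian JSJ decomposition of graphs of free abelian groups*, J. Group Theory 17 (2014). Numbering as in arXiv:1012.1311.

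[Be2] B. Beeker, *Compatibility JSJ decomposition of graphs of free abelian groups*, arXiv:1212.3125. All references are to this version.

[BF] M. Bestvina and M. Feighn, *Bounding the complexity of simplicial group actions on trees*, Invent. Math. 103 (1991).

[BMV] O. Bogopolski, A. Martino and E. Ventura, *Orbit decidability and the conjugacy problem for some extensions of groups*, Trans. Amer. Math. Soc. 362 (2010).

[CF] M. Clay and M. Forester, *Whitehead moves for $G$-trees*, Bull. Lond. Math. Soc. 41 (2009).

[CM] M. Culler and J. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. 55 (1987).

[Fo] M. Forester, *On uniqueness of JSJ decompositions of finitely generated groups*, Comment. Math. Helv. 78 (2003).

[GL1] V. Guirardel and G. Levitt, *Deformation spaces of trees*, Groups Geom. Dyn. 1 (2007).

[GL2] V. Guirardel and G. Levitt, *JSJ decompositions of groups*, Astérisque 395 (2017).

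[SS] P. Scott and G. A. Swarup, *Splittings of groups and intersection numbers*, Geom. Topol. 4 (2000).

[St] J. Stallings, *Foldings of $G$-trees*, in Arboreal Group Theory, MSRI Publ. 19, Springer, 1991.
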